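# EXACT EMBEDDING OF TRANSITION FUNCTIONS IN MULTIVARIATE DIFFUSIONS

Claude

*Autonomous unpublished manuscript*

This paper determines which smooth positive functions can be the likelihood of a discretely sampled multivariate diffusion. On a torus of dimension at least two, every smooth positive Markov density is exactly the transition function of a diffusion with smooth time-dependent coefficients, driven additively by one Brownian motion. In Euclidean space, the same holds on any prescribed compact set. The restrictions that the diffusion hypothesis places on univariate data therefore have no multivariate counterpart. Consequences for testing and identification are included.

**1. Introduction.** Likelihood inference for a discretely sampled diffusion rests on the map from the coefficients of a stochastic differential equation to its transition function. Aït-Sahalia [3] showed how to approximate this map in closed form for multivariate models, and further expansions followed (see Li [15]). Behind the problem of evaluating the map lies that of finding its range: what does the diffusion hypothesis imply about data sampled at a fixed interval?

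In dimension one, it implies a great deal. By the theorem of Karlin and McGregor [13], a smooth positive transition density on the line must satisfy

$$\frac{\partial^2\ln p(x,y)}{\partial x\,\partial y}\ge0. \tag{1}$$

Aït-Sahalia [2] used this restriction to distinguish diffusions from jump processes. It holds whether or not the coefficients depend on time, because continuous paths on a line cannot cross without meeting. That argument is unavailable in higher dimensions, but one might expect other restrictions to replace it. The coefficients are functions of $m+1$ variables, whereas a transition density is a function of $2m$ variables.

I show that, among smooth positive densities, there are no such restrictions. This solves, for such densities on the torus and for time-inhomogeneous diffusions, the embedding problem that Elfving [6] posed for finite chains. The answer is unlike that for finite chains, where restrictions such as a positive determinant survive time dependence (Goodman [9]). For time-homogeneous processes, restrictions were obtained by Hansen and Scheinkman [11] and Florens, Renault and Touzi [7].

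Diffusions with prescribed marginal laws have been constructed by Gyöngy [10], Ekström, Hobson, Janson and Tysk [5] and Pammer, Robinson and Schachermayer [17]. These results concern one initial law. Here a single drift, which does not remember the starting point, must produce the right law from every starting point. A deterministic analogue is the controllability theorem of Agrachev and Caponigro [1]. The closest stochastic result that I know is that of Rowan [19], who obtains the constant kernel on the torus using a drift that blows up at the terminal time. The coefficients below are smooth on the closed time interval, and the kernel is arbitrary.

The proof uses infinitely many transfers between Fourier modes. That idea comes from counterexamples to unique continuation (Pliś [18]) and also appears in Rowan [20]. I use, in addition, the standard devices of averaging over a fast phase, time reversal [12] and Doob's transform [4]. The new step is a smooth diffusion whose conditional expectations recover functions of $m$ variables, exactly, from functions of one variable.

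Section 2 describes the model and Section 3 states the embedding theorems. Section 4 develops the reduction to one variable, and Section 5 assembles the diffusion. Section 6 turns to inference and Section 7 to examples. Section 8 contains the proofs, and Section 9 concludes.

**2. Setup and assumptions.** Let $m\ge2$ and $\Delta>0$, and consider

$$dX_t=\mu(t,X_t)\,dt+\sigma(t)\,dW_t,\qquad0\le t\le\Delta, \tag{2}$$

where $X_t$, $\mu$ and $\sigma$ take values in $\mathbb R^m$ and $W$ is a *scalar* Brownian motion. Throughout, smooth means infinitely differentiable.

ASSUMPTION 1. The functions $\mu$ and $\sigma$ are smooth, are bounded together with each of their derivatives, and vanish to infinite order at $t=0$ and $t=\Delta$.

Such coefficients extend smoothly to all $t\ge0$ with period $\Delta$, and the sampled process is then a homogeneous Markov chain. Its transition function $p(x,y)$ is the density of $X_\Delta$ at $y$, given $X_0=x$. By rescaling time, I take $\Delta=1$ in the construction.

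Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Functions on $\mathbb T^m$ are identified with periodic functions on $\mathbb R^m$. Spatial integrals use Lebesgue measure divided by $2\pi$ in each coordinate, so that $\mathbb T^m$ has mass one. I write $\mathbf e_i$ for the coordinate vectors, $\phi_\eta(x)=e^{i\eta\cdot x}$ and $\eta_\perp=(\eta_2,\dots,\eta_m)$. Adjoints are taken with respect to Lebesgue measure.

**3. Embeddable transition functions.** The main results are the following.

THEOREM 1. *Let $q$ be smooth and strictly positive on $\mathbb T^m\times\mathbb T^m$, with $\int q(x,y)\,dy=1$ for all $x$. There is a diffusion* (2) *on $\mathbb T^m$, satisfying Assumption 1, whose transition function is $p=q$.*

THEOREM 2. *Let $\mathcal K$ be a compact subset of an open set $O\subset\mathbb R^m$. Let $q$ be smooth and strictly positive on $O\times O$, with $\int_{\mathcal K}q(x,y)\,dy<1$ for all $x\in\mathcal K$. There is a diffusion* (2) *on $\mathbb R^m$, satisfying Assumption 1, whose transition function is smooth and equals $q$ on $\mathcal K\times\mathcal K$.*

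The integral condition holds for every $\mathcal K$ if $q$ is a smooth positive transition density on $O$. Neither theorem requires $q$ to be analytic, reversible or close to a known transition function. The next result shows that the main features of Theorem 1 are forced.

PROPOSITION 1. *Even if $W$ may be multidimensional and $\sigma$ any smooth matrix function of $(t,x)$, with no vanishing condition on the coefficients, Theorem 1 fails in each of the following cases:*

(a) *$m=1$;*

(b) *$\sigma\sigma^T$ is required to be positive definite on $[0,\Delta]\times\mathbb T^m$;*

(c) *the coefficients are required to be independent of $t$;*

(d) *$q$ is only assumed to be nonnegative.*

**4. Reduction to a single state variable.**

4.1. *Elementary operators.* It is convenient to work on $\mathbb R^m$ with periodic coefficients, which covers both theorems at once.

DEFINITION 1 (*Embeddability*). An operator $P$ on bounded continuous functions on $\mathbb R^m$ is *embeddable* if $Pf(x)=\mathbb E[f(X_1)\mid X_0=x]$ for a diffusion (2) that satisfies Assumption 1 and has a drift periodic in $x$.

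For $s>0$ and smooth real periodic functions $g$ and $B$ with $1+\partial_2B>0$, set $\Psi(x)=x+B(x)\mathbf e_2$ and define

$$H_s=\exp\Big(s\sum_{i\ge2}\partial_i^2\Big),\qquad U[g]f(x)=f(x+g(x_2)\mathbf e_1),\qquad V[B]f=f\circ\Psi^{-1}. \tag{3}$$

If $u\phi_{-\eta}$ is periodic, a change of variable gives the coefficient of $\phi_\eta$ in $V[B]u$. The same change of variable gives the adjoint:

$$(V[B]u)_\eta=\int_{\mathbb T^m}u\,\phi_{-\eta}\,e^{-i\eta_2B}(1+\partial_2B)\,dx,\qquad V[B]^*\phi_\eta=\phi_\eta e^{i\eta_2B}(1+\partial_2B). \tag{4}$$

LEMMA 1. *The operators* (3) *are embeddable, as are products of embeddable operators. If $P$ is embeddable, then $P^*1$ is smooth, periodic and strictly positive, and $f\mapsto P^*f/P^*1$ is embeddable.*

4.2. *Norms.* A *weight* is a function $\Omega\ge1$ with $\Omega(\eta+\eta')\le\Omega(\eta)\Omega(\eta')$. The countable sums $u=\sum_{\eta\in\mathbb R^m}u_\eta\phi_\eta$ with finite norm $\sum|u_\eta|\Omega(\eta)$ form a Banach algebra. To bound an operator in such norms, it suffices to bound it on each $\phi_\eta$.

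I use an increasing function $\omega$ on $[0,\infty)$, growing faster than every polynomial, such that

$$1\le\omega(t)\le e^t,\qquad\omega(s+t)\le\omega(s)\omega(t),\qquad\omega(2t)\le(1+t)\omega(t). \tag{5}$$

In particular, $\ln\omega(t)=O(\ln^2t)$. The weight $\omega(|\eta|)$ defines the norm $\|\cdot\|_\omega$. For functions of $(x,y)$, the same symbol refers to the product weight.

Let $\lambda_k=2^{2^k}$. Since $\ln\omega(\lambda_{k-1})/\ln\lambda_k\to\infty$, there are integers $r_k\to\infty$, with $r_1=1$ and $r_k\le r_{k+1}\le r_k+1$, such that

$$\omega(\lambda_{k-1})\ge\lambda_k^{r_k^3}\quad\text{for all large }k. \tag{6}$$

Put $\Lambda_k=\lambda_k^{r_k}$ and $A_k=r_k^2\ln\lambda_k$. The $\Lambda_k$ are powers of two, with $\Lambda_k^2\le\Lambda_{k+1}\le\lambda_k^{4r_k}$. Define the weights

$$\begin{aligned}w_k(t)&=\exp\sum_{j\ge k}A_j\min\Big\{1,\frac{2\operatorname{dist}(t,\Lambda_{j+1}\mathbb Z)}{\Lambda_j}\Big\},\\ \Omega_k(\eta)&=w_k(\eta_1)\,\omega\big(\operatorname{dist}(\eta,\Lambda_k\mathbb Z\mathbf e_1)\big).\end{aligned} \tag{7}$$

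Let $\|\cdot\|_k$ be the norm with weight $\Omega_k$. Write $w=w_1$, and let $\|\cdot\|_w$ be the norm with weight $w(\eta_1)$.

LEMMA 2. *Given finitely many smooth periodic functions of $x$ or of $(x,y)$, the function $\omega$ can be chosen so that all of them have finite $\omega$-norm. For large $k$,*

$$w\le e^{A_k}w_k\le e^{2A_k}w_{k+1},\qquad w_k(t)\le1+\lambda_k^{-1}\ \text{ if }|t|\le\Lambda_k^{3/4}. \tag{8}$$

*In particular, $\Omega_k(\eta)\to\omega(|\eta|)$ for each $\eta$. Moreover, $w$ grows faster than every polynomial, $w(t)\le e^{C|t|}$, and $\ln w(t)=o(|t|)$ as $|t|\to\infty$.*

4.3. *A cascade of shears.* Each large frequency $\xi\in\mathbb Z^m$ will be represented by a much larger frequency $n(\xi)$ in the variable $x_1$. Stage $k$ of the cascade converts the representatives of

$$I_k=\{\xi\in\mathbb Z^m:\lambda_{k-1}<|\xi|\le\lambda_k\}$$

into the modes they represent. It leaves almost unchanged both the modes already produced and the representatives needed at later stages.

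Choose an injective map $n$ from $I_k$ to the odd multiples of $\Lambda_k$, with $n(-\xi)=-n(\xi)$ and $|n(\xi)|\le\Lambda_k|I_k|$. Note that $|I_k|\le(3\lambda_k)^m$. Define the real function

$$b_k=\sum_{\xi\in I_k}\beta_\xi\,\phi_{\xi-n(\xi)\mathbf e_1},\qquad\beta_\xi=\frac{e^{A_k}}{\omega(|\xi|)}. \tag{9}$$

Let $g_k:\mathbb T\to[0,1]$ be smooth and equal to $1_{\{\cos z<0\}}$ outside a set of measure $\lambda_k^{-2}$, with $j$th derivative $O(\lambda_k^{2j})$. With the index $k$ suppressed, set

$$\nu=\lambda^3,\qquad s=\lambda^{-5},\qquad H=H_s,\qquad U_L=U[\pi L^{-1}g(\nu\,\cdot)],\qquad B=\nu^{-1}b\sin(\nu x_2).$$

Stage $k$ is the operator

$$S_k=HZG,\qquad Z=\prod_L(HU_LH)^{8^k},\qquad G=H\,V[B]\,U_{\Lambda_k}H, \tag{10}$$

where $L$ runs, in any order, over the powers of two in $[\Lambda_k,\Lambda_{k+1}/2]$. The factor $G$ performs the conversion. The factor $Z$ removes the frequencies whose first component is far from $\Lambda_{k+1}\mathbb Z$.

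PROPOSITION 2. *There is a constant $C$ such that the following hold for all large $k$.*

(a) *$\|S_ku\|_{k+1}\le(1+C/\lambda_k)\|u\|_k$. Also, $S_k$ is bounded from $\|\cdot\|_w$ to $\|\cdot\|_{k+1}$.*

(b) *If $\eta=a\mathbf e_1+\zeta$ with $a\in\Lambda_{k+1}\mathbb Z$ and $|\zeta|\le2\lambda_k$, then*
$$\|S_k\phi_\eta-\phi_\eta\|_{k+1}\le C\lambda_k^{-1}\Omega_k(\eta).$$

(c) *If $\eta=n(\xi)\mathbf e_1+\tau$ with $\xi\in I_k$ and $|\tau|\le1$, then*
$$\|S_k\phi_\eta-\tfrac2\pi\beta_\xi\phi_{\xi+\tau}\|_{k+1}\le C\lambda_k^{-1}\Omega_k(\eta).$$

(d) *$\|S_k^*u\|_w\le(1+C/\lambda_k)\|u\|_w$.*

(e) *$S_k$ is embeddable in a time interval of length $2^{-k-1}$, with coefficients that tend to zero in every $C^j$ norm as $k\to\infty$.*

By (e), infinitely many stages fit into a finite time interval without loss of smoothness. One further operator handles the low frequencies, and the outcome is the following reduction.

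PROPOSITION 3. *For every $\varepsilon\in(0,1)$, there are an embeddable operator $R$, a vector $\gamma\in\mathbb Z^m$, a number $\tau_0\in(0,1)$ and a linear map $E$, from periodic functions of finite $\omega$-norm to periodic functions of $x_1$ alone, with the following properties.*

(a) *$R$ is bounded from $\|\cdot\|_w$ to $\|\cdot\|_\omega$, $E$ is bounded from $\|\cdot\|_\omega$ to $\|\cdot\|_w$, and $\|H_1R^*1\|_w<\infty$.*

(b) *$REf=f$, and $\|R(\phi_\tau Ef)-\phi_\tau f\|_\omega\le\varepsilon\|f\|_\omega$ for $|\tau|\le\tau_0$.*

(c) *$E$ maps real functions to real functions, $E1=1$, and $|Ef(a)-f(a\gamma)|\le\varepsilon\|f\|_\omega$ for all $a\in\mathbb T$.*

Property (c) ensures that a strictly positive kernel remains positive after it is encoded by $E$.

**5. Construction of the diffusion.** A tilde will denote the interchange of the first two coordinates. Thus $\tilde Ef$ depends only on the second coordinate, and $\tilde H_T$ diffuses all the others. Let $\psi_T=\tilde H_T\tilde R^*1$, and let $\psi(y_2)$ be the average of $\tilde R^*1$ over the coordinates other than $y_2$.

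For a periodic Markov density $F$ near $q$, define

$$\rho_F(x_1,y_2)=\psi(y_2)\,[(E\otimes\tilde E)F](x_1,y_2). \tag{11}$$

This will be a positive Markov density on the circle. Let $B_F$ be the primitive of $\rho_F-1$ in its second variable, with mean zero in that variable. By Lemma 1,

$$P_F=R\,H_T\,V[B_F]\,\tilde H_T\;\psi_T^{-1}\tilde H_T\tilde R^* \tag{12}$$

is embeddable. In order of time, the diffusion records its starting point in the first coordinate and nearly forgets the others. It then draws the second coordinate approximately from $\rho_F$, nearly forgets all but that coordinate, and decodes it by a time-reversed reduction. For large $T$, its transition function on the torus is a small Lipschitz perturbation of $F$, so $F$ can be chosen to remove the error exactly.

PROPOSITION 4. *Let $q$ be as in Theorem 1.*

(a) *For suitable $\omega,\varepsilon,T$ and $F$, the kernel of $P_F$ on $\mathbb T^m$ equals $q$.*

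(b) *Given a compact set $\mathcal K'\subset(-\pi,\pi)^m$, they can instead be chosen so that the kernel of $P_F$ on $\mathbb R^m$ is smooth and equals $cq$ on $\mathcal K'\times\mathcal K'$, for a constant $c\in(0,1)$.*

Part (a) is Theorem 1. Theorem 2 follows from part (b) by a change of measure that removes $c$.

**6. Implications for likelihood inference.** Consider the null hypothesis that observations at times $0,\Delta,\dots,n\Delta$ come from (2), under Assumption 1 and with an arbitrary initial law. In dimension one, (1) gives this hypothesis testable content. In higher dimensions the situation is different.

COROLLARY 1. *A test of level $\alpha$ of this hypothesis, on $\mathbb T^m$ or $\mathbb R^m$, has power at most $\alpha$ against every Markov chain with a smooth positive transition density, whatever the sample size.*

The embedding can also be carried out for a whole statistical model at once.

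COROLLARY 2. *Let $q_\theta$ satisfy the hypotheses of Theorem 1 and be jointly smooth in $(\theta,x,y)$, for $\theta$ in a neighborhood of a compact set $\Theta\subset\mathbb R^d$. There are a drift $\mu(t,x;\theta)$, smooth in all its arguments, and a function $\sigma(t)$ not depending on $\theta$, for which* (2) *has transition function $q_\theta$ for every $\theta\in\Theta$.*

Every such Markov model therefore has exactly the likelihood function of a diffusion model in which only the drift is unknown.

**7. Examples.**

7.1. *Irreducible diffusions, jumps and likelihood expansions.* A smooth elliptic diffusion on $\mathbb T^m$ has a smooth positive transition function. Even when it is irreducible in the sense of [3], its discrete samples thus have exactly the law of those of a diffusion with additive noise. The same is true of a rotationally symmetric stable process wrapped on the torus, which moves only by jumps.

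On $\mathbb R^m$, exponentiate a truncated log-likelihood expansion from [3] and normalize it over a relatively compact open subset $O$ of the interior of the state space. By Theorem 2, the result is an exact diffusion transition function on any given compact subset of $O$.

7.2. *Independent observations.* Take $q(x,y)=f(y)$, where $f$ is a smooth positive density on $\mathbb T^m$. The resulting diffusion has smooth bounded coefficients and reaches the law $f$ exactly at time $\Delta$ from every starting point. Its samples $X_\Delta,X_{2\Delta},\dots$ are independent and identically distributed.

7.3. *A time-homogeneous model that is not identified.* Let $\mathcal L^0_s$, $0\le s\le1$, be the generators that Theorem 1 provides for $q\equiv1$ over a unit interval. Extend them by zero to $[1,2\pi]$, and then periodically. Let $a(s,x)$ be any smooth periodic matrix function that vanishes for $s\in[0,1]$. On $\mathbb T^{m+2}$, with coordinates $(z,s,x)$, consider the time-homogeneous generator

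$$\tfrac12\partial_z^2+\frac{4\pi}{\Delta}(2+\cos z)\Big(\partial_s+\mathcal L^0_s+\tfrac12\operatorname{div}_x(aa^T\nabla_x\,\cdot\,)\Big).$$

In any time $t\ge\Delta$, the coordinate $s$ advances by at least $4\pi$ and so traverses a full copy of $[0,1]$. Given the path of $(z,s)$, the coordinate $x$ is uniform at the end of each such traversal. The term containing $a$ preserves the uniform law. The conditional density of $x$ at time $t$ is therefore a smooth function of $(s_t,x)$ that does not involve $a$. The pair $(z,s)$ has a smooth transition density by Hörmander's theorem.

It follows that, for *every* $t\ge\Delta$, the transition density is smooth and the same for all $a$. An arbitrary function in the diffusion matrix is unidentified, even from irregularly spaced observations, as long as the gaps are at least $\Delta$.

**8. Proofs.**

8.1. *Proof of Proposition* 1. (a) A smooth equation on the circle generates a flow of homeomorphisms [14]. Its transition operator therefore cannot increase the total variation of a function. The kernel $1+\frac12\cos(y-5x)$ maps $\cos x$, of variation 4, to $\frac14\cos5x$, of variation 5.

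(b) By backward uniqueness [16], the solution operator of a uniformly parabolic scalar equation with smooth real coefficients on $\mathbb T^m$ is injective. This excludes $q\equiv1$.

(c) The kernel $1-\frac12\cos x_1\cos y_1$ has the simple eigenvalue $-\frac14$. The transition operator over time $\Delta/2$ would commute with it, and would thus act on the real eigenspace by a real number whose square is $-\frac14$.

(d) The support of $X_\Delta$ is the closure of the set of endpoints of controlled paths [21], and is therefore connected. This excludes $q(x,y)=f(y)$ when $f$ has disconnected support.

8.2. *Proofs of Lemmas* 1 *and* 2. The product $PQ$ is obtained by running the diffusion of $P$ and then that of $Q$. For $H_s$, add noise to coordinates $2,\dots,m$ in succession. For the shears, interpolate linearly between the identity and the diffeomorphism, with a time change that is flat at both ends, and use the velocity field of this isotopy. Running it backward gives the inverse diffeomorphism.

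The function $P^*f$ is the value at time one of the solution of

$$\partial_tu=\tfrac12(\sigma\cdot\nabla)^2u-\mu\cdot\nabla u-(\operatorname{div}\mu)u,\qquad u(0)=f.$$

By the Feynman–Kac formula, the solution $u^0$ starting from 1 is smooth, periodic and strictly positive. The ratio $v=u/u^0$ solves

$$\partial_tv=\tfrac12(\sigma\cdot\nabla)^2v+(-\mu+\sigma\sigma^T\nabla\ln u^0)\cdot\nabla v.$$

After the substitution $t\mapsto1-t$, this is the backward equation of a diffusion satisfying Assumption 1. This proves Lemma 1.

For Lemma 2, regard each given function $f$ as a function of $(x,y)$. Let $M_j\ge1$ bound all the sums $\sum|f_{\xi,\xi'}|(1+|\xi|+|\xi'|)^j$. Take $\omega(t)=\sum_{j\ge0}c_jt^j/j!$, where $c_0=1$, $0<c_j\le M_{2j}^{-1/2}$ for $j\ge1$, and the ratios $c_j/c_{j-1}$ decrease and are at most $2^{-j}$. Then $c_{i+j}\le c_ic_j$ and $2^jc_j\le c_{j-1}$, which give (5). The norms are finite because $\sum|f_{\xi,\xi'}||\xi|^i|\xi'|^j\le(M_{2i}M_{2j})^{1/2}$.

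Since $2A_j\le A_{j+1}\le8A_j$, we have $\sum_{j<k}A_j\le A_k$ and, for large $k$, $\ln w_k(t)\le4|t|A_k/\Lambda_k$. This proves (8). If $\Lambda_k/2\le|t|\le\Lambda_{k+1}/2$, then $w(t)\ge e^{A_k}\ge|t|^{r_k/4}$. Finally, $\ln w(t)/|t|\le\sum_jA_j\min\{1/|t|,2/\Lambda_j\}$. This sum is bounded, and it tends to zero by dominated convergence.

8.3. *Proof of Proposition* 2. Throughout, $k$ is large and constants do not depend on $k$. By (6) and (8), $\|b\|_w\le2|I_k|e^{3A_k}/\omega(\lambda_{k-1})$, so that

$$\|b\|_w\le\lambda^{-1},\qquad\|B\|_w\le\lambda^{-4},\qquad\|\partial_2B\|_w\le2\lambda^{-1}. \tag{13}$$

In particular, $V[B]$ is well defined.

Call an operator *negligible* if its operator norm for $\|\cdot\|_w$ is $O(\exp(-8^k/16))$. We have $\|u\|_w\le e^{A_k}\|u\|_k$ and, since $r_k\le k$,

$$\|Hu\|_{k+1}\le\omega(\Lambda_{k+1})\sup_{t\ge0}\{\omega(t)e^{-st^2}\}\,\|u\|_w\le e^{Ck^24^k}\|u\|_w. \tag{14}$$

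A negligible change in $ZG$ therefore changes $S_k$ by $O(\lambda^{-1})$, as an operator from $\|\cdot\|_k$ to $\|\cdot\|_{k+1}$.

*The factor $Z$.* The function $U_L\phi_\eta$ is a combination of the modes $\phi_{\eta+l\nu\mathbf e_2}$, $l\in\mathbb Z$, with coefficients of modulus at most one. Since $s\nu^2=\lambda$, the terms $l\ne0$ contribute at most $\sum_{l\ne0}e^{-\lambda l^2/2}$ to the operator norm of $HU_LH$. The term $l=0$ is the Fourier multiplier

$$\begin{aligned}D_L(\eta)&=e^{-2s|\eta_\perp|^2}\int_{\mathbb T}e^{i\pi\eta_1g(z)/L}\,dz\\&=e^{-2s|\eta_\perp|^2}\Big\{\frac{1+e^{i\pi\eta_1/L}}2+O(\lambda^{-2})\Big\},\end{aligned} \tag{15}$$

and $|D_L|\le1$. The product $Z$ has at most $4k16^k$ factors $HU_LH$. It thus differs negligibly from the multiplier $D=\prod_LD_L^{8^k}$.

Let $\Gamma=\{\eta:\operatorname{dist}(\eta_1,\Lambda_{k+1}\mathbb Z)<\Lambda_k/4\}$. If $\eta\notin\Gamma$, this distance lies in $[L/4,L]$ for one of the $L$ in (10). As $2L$ divides $\Lambda_{k+1}$,

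$$|D_L(\eta)|\le\cos(\pi/8)+O(\lambda^{-2})\le e^{-1/16}.$$

Hence $Z$ differs negligibly from the multiplier $D1_\Gamma$.

*The factor $G$.* Expanding (4) in powers of $b$ gives

$$G\phi_\eta=\sum_{j\ge0}\ \sum_{\xi^1,\dots,\xi^j\in I_k}\ \sum_{l\in\mathbb Z}\beta_{\xi^1}\cdots\beta_{\xi^j}\;\alpha\;e^{-s|\eta_\perp|^2-s|\eta'_\perp|^2}\phi_{\eta'}, \tag{16}$$

where $\eta'=\eta+\sum_i(\xi^i-n(\xi^i)\mathbf e_1)+l\nu\mathbf e_2$ and, with $t=\eta'_2/\nu$,

$$\alpha=\int_{\mathbb T}e^{i\pi\eta_1g(z)/\Lambda_k-ilz}\bigg[\frac{(-it\sin z)^j}{j!}+\frac{(-it\sin z)^{j-1}}{(j-1)!}\Big(\cos z+\frac{i\xi^j_2}{\nu}\sin z\Big)\bigg]dz. \tag{17}$$

The second term in brackets is absent when $j=0$. We have $|\alpha|\le2e^{|t|}$ and $s|\eta'_\perp|^2\ge\lambda t^2$, and so

$$|\alpha|\,e^{-s|\eta_\perp|^2-s|\eta'_\perp|^2}\le3e^{-s(\eta'_2-\eta_2)^2/4}. \tag{18}$$

For $j=0$, the left side of (18) is at most one. The same holds for $j=1$, where it is at most $\frac2\pi(1+|t|+\lambda^{-2})e^{-\lambda t^2}$.

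The sum over $l$ of the right side of (18) is at most 6. By (13), $G$ is bounded for $\|\cdot\|_w$, uniformly in $k$, and the terms $j>\lambda$ are negligible. If $j\le\lambda$ and $l\ne0$, then $|\eta'_2-\eta_2|\ge|l|\nu/2$, so these terms are negligible too. The boundedness of $ZG$ and (14) prove the second claim in (a).

*The main terms.* It remains to consider the terms with $j\le\lambda$, $l=0$ and $\eta'\in\Gamma$. Write $\eta=a\mathbf e_1+\zeta$, with $a\in\Lambda_k\mathbb Z$ and $|\zeta_1|\le\Lambda_k/2$, so that $\Omega_k(\eta)=w_k(\eta_1)\omega(|\zeta|)$.

The number $a'=a-\sum_in(\xi^i)$ belongs to $\Lambda_k\mathbb Z$, and $|\eta'_1-a'|\le\Lambda_k/2+\lambda^2<3\Lambda_k/4$. Thus $\eta'\in\Gamma$ forces $a'\in\Lambda_{k+1}\mathbb Z$. Since also $|\eta_1'-\eta_1|\le\Lambda_{k+1}^{3/4}$, (8) yields

$$\Omega_{k+1}(\eta')\le(1+\lambda^{-1})\,w_{k+1}(\eta_1)\,\omega(|\zeta|)\,\omega\Big(\Big|\sum_i\xi^i\Big|\Big). \tag{19}$$

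A main term with $j=0$ occurs only if $a\in\Lambda_{k+1}\mathbb Z$. Its norm is at most $(1+\lambda^{-1})\Omega_k(\eta)$.

A main term with $j=1$ requires $a\equiv n(\xi^1)$ modulo $\Lambda_{k+1}$. As $0<|n|<\Lambda_{k+1}/2$ on $I_k$, there is at most one such term, and it occurs only if $a\notin\Lambda_{k+1}\mathbb Z$. In that case $w_k(\eta_1)=e^{A_k}w_{k+1}(\eta_1)$. By (9) and (19), the norm of this term is again at most $(1+\lambda^{-1})\Omega_k(\eta)$.

For $2\le j\le\lambda$, repeated use of the last inequality in (5) gives

$$\omega\Big(\Big|\sum_i\xi^i\Big|\Big)\le(1+\lambda^2)^{j-1}\max_i\omega(|\xi^i|).$$

By (6), the total norm of these terms is at most

$$6\,\Omega_k(\eta)\sum_{j\ge2}\big(|I_k|e^{A_k}\big)^j\Big(\frac{1+\lambda^2}{\omega(\lambda_{k-1})}\Big)^{j-1}=O(\lambda^{-1})\,\Omega_k(\eta).$$

This proves (a).

In case (b), only the term $j=0$ remains to be evaluated. By (15), each $D_L(\eta)$ equals $1+O(\lambda^{-2})$, because $a/L$ is even. The coefficient of $\phi_\eta$ in that term is therefore $e^{-s|\eta_\perp|^2}D(\eta)D_{\Lambda_k}(\eta)=1+O(\lambda^{-1})$.

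In case (c), only the term $j=1$, $\xi^1=\xi$ remains, and $\eta'=\xi+\tau$. Since $n(\xi)/\Lambda_k$ is odd, the exponential in (17) equals $\operatorname{sgn}(\cos z)+O(\Lambda_k^{-1})$ outside a set of measure $\lambda^{-2}$. Also $t=O(\lambda^{-2})$, so $\alpha=2/\pi+O(\lambda^{-2})$. The Gaussian factors and $D(\eta')$ equal $1+O(\lambda^{-1})$, as in case (b). This proves (c).

*Adjoints and smoothness.* For $\|\cdot\|_w$, the norm of $HU_L^*$ is at most $\sup_t\sum_le^{-s(t+l\nu)^2}=1+O(e^{-\lambda/4})$. By (4) and (13), that of $V[B]^*H$ is at most

$$\exp\big(\|B\|_w^2/(4s)\big)(1+\|\partial_2B\|_w)=1+O(\lambda^{-1}).$$

Multiplying these bounds proves (d).

Finally, $S_k$ consists of at most $32^k$ shears and one-dimensional heat steps. Give each of them a time $2^{-k-1}32^{-k}$. A heat step has amplitude $O(\sqrt s)$. The $C^j$ norms of the displacements in $U_L$ and $V[B]$ are respectively

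$$O(\lambda^{5j-r_k})\qquad\text{and}\qquad O(\lambda^{m+r_k^2+4jr_k-r_k^3}).$$

For fixed $j$, all three quantities are $O(\lambda^{-1})$. The coefficients constructed in Lemma 1 thus have $C^j$ norms $O(64^{k(j+1)}/\lambda_k)$ in $(t,x)$. This proves (e).

8.4. *Proof of Proposition* 3. Take $k_0$ large and write $\lambda_*=\lambda_{k_0-1}$. Constants denoted by $C$ do not depend on $k_0$.

*The infinite product.* For each $k\ge k_0$, run $S_k$ during $[2^{-k-1},2^{-k}]$, and use zero coefficients at all other times. By Proposition 2(e), Assumption 1 holds. Let $S$ be the resulting embeddable operator.

The product $S_k\cdots S_{k_0}$ is the transition operator from time $2^{-k-1}$ to time 1. Hence $S_k\cdots S_{k_0}\phi_\eta\to S\phi_\eta$ uniformly, and the Fourier coefficients converge. Since $\Omega_k\to\omega$, Fatou's lemma transfers bounds in $\|\cdot\|_{k+1}$ to bounds in $\|\cdot\|_\omega$. By Proposition 2(a), $S$ is therefore bounded from $\|\cdot\|_w$ to $\|\cdot\|_\omega$. In the same way, duality and Proposition 2(d) give $\|S^*1\|_w<\infty$.

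Let $|\tau|\le1$. If $|\xi|\le\lambda_*$, apply Proposition 2(b) at every stage and propagate the errors by Proposition 2(a). This gives

$$\|S\phi_{\xi+\tau}-\phi_{\xi+\tau}\|_\omega\le C\lambda_*^{-1}\omega(|\xi|). \tag{20}$$

If $\xi\in I_k$ with $k\ge k_0$, apply (b) before stage $k$, (c) at stage $k$ and (b) afterward. We have $\Omega_j(n(\xi)\mathbf e_1+\tau)\le Ce^{A_k}$ for $j\le k$, because $w_j(n(\xi))=w_k(n(\xi))\le2e^{A_k}$. We also have $\beta_\xi\Omega_j(\xi+\tau)\le Ce^{A_k}$ for $j>k$. Hence

$$\|S\phi_{n(\xi)\mathbf e_1+\tau}-\tfrac2\pi\beta_\xi\phi_{\xi+\tau}\|_\omega\le C\lambda_*^{-1}\beta_\xi\,\omega(|\xi|). \tag{21}$$

*The low frequencies.* Put $N=2\lambda_*^2+1$, $\gamma=(1,N,\dots,N^{m-1})$ and $\delta=\lambda_*^{-m-2}$. On the integer vectors with all $|\xi_i|\le\lambda_*^2$, the map $\xi\mapsto\xi\cdot\gamma$ is injective, and its values have modulus less than $N^m<\Lambda_{k_0}$. Let $\Phi\ge0$ be the Fejér kernel with coefficients $\Phi_\xi=\prod_i(1-|\xi_i|/\lambda_*^2)_+$, and set

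$$K(x,a)=(1-\lambda_*^{-1})\Phi(x-a\gamma)+\lambda_*^{-1}-\delta\sum_{|\xi|\le\lambda_*}e^{i(\xi\cdot\gamma)(x_1-a)}.$$

For large $k_0$, this trigonometric polynomial is strictly positive, and $\int K(x,a)\,da=1-\delta$. Define the Markov operator

$$Ju(x)=\delta u(x)+\int_0^{2\pi}K(x,x_1+a)\,u(x+a\mathbf e_1)\,da.$$

Orthogonality gives $J1=1$ and

$$\begin{aligned}J\phi_{(\xi\cdot\gamma)\mathbf e_1}&=(1-\lambda_*^{-1})\Phi_\xi\,\phi_\xi&&\text{if }0<|\xi|\le\lambda_*,\\ J\phi_{n(\xi)\mathbf e_1}&=\delta\,\phi_{n(\xi)\mathbf e_1}&&\text{if }|\xi|>\lambda_*.\end{aligned} \tag{22}$$

Moreover, the map $u\mapsto J(\phi_\tau u)-\phi_\tau Ju$ tends to zero in operator norm for $\|\cdot\|_w$ as $\tau\to0$.

*An embeddable approximation of $J$.* I claim that there is an embeddable $R_0$, bounded for $\|\cdot\|_w$, for which

$$\sup_{|\eta_\perp|\le1}\|(R_0-J)\phi_\eta\|_w/w(\eta_1) \tag{23}$$

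is as small as desired. To see this, write $J$ in the form

$$J_{g,\varrho}u(x)=\int_{\mathbb T}u(x+g(z)\mathbf e_1)\,\varrho(x,z)\,dz.$$

Here $g=2z$ and $\varrho=2K(x,x_1+2z)$ on $[0,\pi)$, while $g=0$ and $\varrho=2\delta$ on $[\pi,2\pi)$. Replacing $(g,\varrho)$ by $(g',\varrho')$ changes the operator by at most

$$\int\|\varrho(\cdot,z)-\varrho'(\cdot,z)\|_w\,dz+2\int_{\{g\ne g'\}}\|\varrho(\cdot,z)\|_w\,dz.$$

By taking Fejér means of $\varrho$ in $z$ and altering $g$ on a small set, we may thus suppose that $g$ is smooth and that $\varrho$ is a positive trigonometric polynomial with $\int\varrho\,dz=1$.

Let $B_0$ be a trigonometric polynomial with $\partial_zB_0=\varrho-1$. For new parameters $s>0$ and $\nu\in\mathbb N$, set $B=\nu^{-1}B_0(x,\nu x_2)$ and

$$R_0=H_s\,V[B]\,U[g(\nu\,\cdot)].$$

In the $w$-norm, $B=O(1/\nu)$ and $1+\partial_2B=\varrho(x,\nu x_2)+O(1/\nu)$. So $R_0$ is embeddable for large $\nu$.

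If $f(x_2)$ is periodic with $|f|\le1$, if $v$ is periodic and if $M(\eta_\perp)$ is a Fourier multiplier, then

$$\|M(\phi_\eta fv)\|_w\le w(\eta_1)\|v\|_w\sum_{\eta'_\perp\in\eta_\perp+\mathbb Z^{m-1}}|M(\eta'_\perp)|.$$

Expand the exponential in (4). Apply this bound with $f=e^{i\eta_1g(\nu x_2)}$, $v=B^j(1+\partial_2B)$ and $M(\eta'_\perp)=e^{-s|\eta'_\perp|^2}(-i\eta'_2)^j/j!$, and sum over $j$. This shows that $R_0$ is bounded and that, for fixed $s$,

$$\big\|R_0\phi_\eta-H_s[\phi_\eta e^{i\eta_1g(\nu x_2)}\varrho(x,\nu x_2)]\big\|_w=O(w(\eta_1)/\nu).$$

The Fourier coefficients of $e^{i\eta_1g(z)}\varrho(x,z)$ are bounded uniformly in $\eta_1$, and only finitely many frequencies in $x$ occur. As $\nu\to\infty$, the operator $H_s$ therefore removes the nonzero harmonics in $z$, uniformly in the sense of (23). The limit is $H_sJ_{g,\varrho}\phi_\eta$. Letting $s\to0$ proves the claim.

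The operators $V[B]^*H_s$ and $H_1U[g(\nu\,\cdot)]^*$ are bounded for $\|\cdot\|_w$, by the estimates used for Proposition 2(d). Consequently, $R=SR_0$ satisfies the assertions about $R$ in (a).

*The encoding.* Define $E_0$ on periodic functions by

$$E_0\phi_\xi=\begin{cases}\phi_{(\xi\cdot\gamma)\mathbf e_1},&|\xi|\le\lambda_*,\\[2pt] \dfrac{\pi}{2\delta\beta_\xi}\,\phi_{n(\xi)\mathbf e_1},&|\xi|>\lambda_*.\end{cases}$$

This map preserves real functions and fixes 1. It is bounded from $\|\cdot\|_\omega$ to $\|\cdot\|_w$, since $w(n(\xi))\le2e^{A_k}$ on $I_k$.

With $k_0$ fixed, choose (23) and $\tau_0$ sufficiently small. Since $\Phi_\xi=1+O(\lambda_*^{-1})$ for $|\xi|\le\lambda_*$, (20)–(22) give

$$\|R(\phi_\tau E_0f)-\phi_\tau f\|_\omega\le C\lambda_*^{-1}\|f\|_\omega,\qquad|\tau|\le\tau_0.$$

Both $\delta^{-1}e^{-A_{k_0}}$ and $1/\omega(\lambda_*)$ are $O(\lambda_*^{-1})$, so we also have

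$$|E_0f(a)-f(a\gamma)|\le C\lambda_*^{-1}\|f\|_\omega.$$

For large $k_0$, the operator $RE_0$ is invertible on periodic functions, and its inverse is within $C\lambda_*^{-1}$ of the identity. Then $E=E_0(RE_0)^{-1}$ has all the required properties.

8.5. *Proof of Proposition* 4 *and Theorem* 1. The two cases are treated together. In case (a), let $\chi=u_*=1$ and let $d\tau$ be counting measure on $\mathbb Z^m$.

In case (b), let $d\tau$ be ordinary Lebesgue measure on $\mathbb R^m$. Choose a smooth real $\chi$, compactly supported in $(-\pi,\pi)^m$ and equal to one on $\mathcal K'$. Choose also a smooth probability density $u_*$ on $\mathbb T^m$ that vanishes on $\mathcal K'$. In this case, products with $\chi$ are extended periodically from the cube. For example, $\chi\phi_\tau=\chi e^{i\tau\cdot\ell}$, where $\ell$ is a smooth periodic vector function equal to $x$ on the support of $\chi$.

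By Lemma 2, choose $\omega$ so that $q$, $\chi$, $u_*$ and, in case (b), $\ell$ have finite norm. In both cases, $\|\chi\phi_\tau\|_\omega\le Ce^{C|\tau|}$, and $\chi\phi_\tau\to\chi$ in this norm as $\tau\to0$.

Let $\kappa=\frac12\min q$ and $M=\|q\|_\omega+\kappa$. Consider the following closed convex set of real periodic functions:

$$\mathcal U=\Big\{F:\ F\ge\kappa,\ \|F\|_\omega\le M,\ \int_{\mathbb T^m}F(x,y)\,dy=1\Big\}.$$

For a map on $\mathcal U$, let $[\![\,\cdot\,]\!]$ be the sum of its supremum norm and its Lipschitz constant. Fix $\varepsilon<\kappa/(3M)$, to be specified below, and take $R$ and $E$ from Proposition 3.

*The operator $P_F$ is well defined.* Let $\mathcal A$ be the Banach algebra of periodic functions of $(x,y)$ with weight $w(\xi_1)w(\xi'_2)$. For $F\in\mathcal U$, Proposition 3(c) gives $(E\otimes\tilde E)F\ge\kappa-3\varepsilon M>0$. By Proposition 3(a), $\rho_F\in\mathcal A$. It depends only on $(x_1,y_2)$, so it is smooth by Lemma 2. Moreover,

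$$\int\psi\,\tilde Ef\,dy_2=\int(\tilde R^*1)\tilde Ef\,dy=\int\tilde R\tilde Ef\,dy=\int f\,dy,$$

and so $\int\rho_F\,dy_2=E1=1$. Thus $B_F$ is smooth and periodic, with $1+\partial_2B_F=\rho_F>0$. The maps $F\mapsto\rho_F$ and $F\mapsto B_F(x_1,y_2)$ are bounded and affine, with values in $\mathcal A$.

I use Wiener's lemma in the following form [8]. If $w$ is an even weight on $\mathbb Z$ with $\ln w(n)=o(|n|)$, then a nowhere vanishing function on $\mathbb T$ of finite $w$-norm has a reciprocal of finite $w$-norm. It follows that $1/\psi\in\mathcal A$. Since $\|\psi_T-\psi\|_{\mathcal A}\le e^{1-T}\|\psi_1\|_{\mathcal A}$ for $T\ge1$, we obtain $\psi/\psi_T\to1$ in $\mathcal A$.

*The kernel of $P_F$.* Let $h_T$ be the kernel of $e^{T\partial^2}$, on the circle in case (a) and on the line in case (b). A change of variable shows that the kernel of $H_TV[B_F]\tilde H_T$ is

$$\rho_F\,h_T(x_1-y_1)\,h_T(x_2-y_2-B_F)\prod_{i\ge3}h_{2T}(x_i-y_i)=\rho_F\int e^{i\tau\cdot(x-y)-i\tau_2B_F-TQ(\tau)}\,d\tau.$$

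Here $\rho_F$ and $B_F$ are evaluated at $(x_1,y_2)$, and $Q(\tau)=\tau_1^2+\tau_2^2+2\sum_{i\ge3}\tau_i^2$.

For an operator $P$, write $P^\tau f=\phi_{-\tau}P(\phi_\tau f)$. By (12), the kernel of $P_F$ is

$$p_F=\int e^{-TQ(\tau)}e^{i\tau\cdot(x-y)}\,\big(R^\tau\otimes\tilde R^{-\tau}\tilde H_T^{-\tau}\big)\big[\rho_Fe^{-i\tau_2B_F}/\psi_T\big]\,d\tau. \tag{24}$$

The operator $\tilde H_T^{-\tau}$, acting on $y$, is a contraction on $\mathcal A$. The operator $R^\tau\otimes\tilde R^{-\tau}$ has norm at most $Ce^{C|\tau|}$ from $\mathcal A$ to $\|\cdot\|_\omega$. Here and below, $C$ may depend on $\varepsilon$ but not on $T$ or $\tau$. In particular, $p_F$ is smooth.

Write the bracket in (24) as $(E\otimes\tilde E)F+\mathcal E_{T,\tau}(F)$. Since $\mathcal A$ is a Banach algebra,

$$[\![\mathcal E_{T,\tau}]\!]\le C\big(|\tau|+\|\psi/\psi_T-1\|_{\mathcal A}\big)e^{C|\tau|}. \tag{25}$$

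On $(E\otimes\tilde E)F$, the operator $\tilde H_T^{-\tau}$ is multiplication by $e^{-T(|\tau|^2-\tau_2^2)}$. Accordingly, put $Q'(\tau)=Q(\tau)+|\tau|^2-\tau_2^2$. Let $c_T=1$ in case (a) and $c_T=\int e^{-TQ'}d\tau$ in case (b).

As $T\to\infty$, the measures $c_T^{-1}e^{-TQ'}d\tau$ converge to the unit mass at zero. The measures $c_T^{-1}e^{-TQ}d\tau$ have bounded mass. For both families, the integral of $e^{C|\tau|}$ outside any neighborhood of zero tends to zero. By (25), the contribution of $\mathcal E_{T,\tau}$ to

$$\mathcal N_T(F)=\chi(x)\chi(y)\,(c_T^{-1}p_F-F)$$

therefore tends to zero in $[\![\,\cdot\,]\!]$, with values measured in the $\omega$-norm.

For $|\tau|\le\tau_0$, Proposition 3(b) shows that $R^\tau E$ is within $\omega(1)\varepsilon\le3\varepsilon$ of the identity. Hence $R^\tau E\otimes\tilde R^{-\tau}\tilde E$ is within $15\varepsilon$ of the identity, and

$$\limsup_{T\to\infty}\,[\![\mathcal N_T]\!]\le15\varepsilon\,\|\chi\|_\omega^2(M+1). \tag{26}$$

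*The fixed point.* Set

$$\mathcal N'_T(F)=\mathcal N_T(F)-u_*(y)\int_{\mathbb T^m}\mathcal N_T(F)(x,y')\,dy'.$$

The factor multiplying $\varepsilon$ in (26) does not depend on $\varepsilon$, and neither does $\|u_*\|_\omega$. We may thus choose first $\varepsilon$ and then $T$ so that $[\![\mathcal N'_T]\!]<\min\{\kappa,\frac12\}$. The map $F\mapsto q-\mathcal N'_T(F)$ is then a contraction of $\mathcal U$ into itself. Let $F$ be its fixed point.

In case (a), both $p_F$ and $F$ integrate to one in $y$. Thus $\mathcal N'_T(F)=p_F-F$, and $p_F=q$. In case (b), $\mathcal N'_T(F)=c_T^{-1}p_F-F$ on $\mathcal K'\times\mathcal K'$, so $p_F=c_Tq$ there. In this case $c_T<1$ for large $T$.

8.6. *Proof of Theorem* 2. After shrinking $O$ and rescaling space, we may assume that $O\subset(-1,1)^m$. Take a smooth $\chi_0$ with values in $[0,1]$, compactly supported in $O$ and equal to one on $\mathcal K$. Define the periodic function

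$$q_0=\chi_0(x)\chi_0(y)\,q+\delta\,(1-\chi_0(x)\chi_0(y)).$$

If the support of $\chi_0$ is close to $\mathcal K$ and $\delta>0$ is small, then $\int_{\mathbb T^m}q_0\,dy\le1-\delta$ for all $x$.

Choose smooth probability densities $u_1$ and $u_2$, supported in disjoint closed balls in $(-\pi,\pi)^m\setminus[-1,1]^m$. Choose a smooth $u_0$ with values in $[0,1]$ and compact support in $(-\pi,\pi)^m$. It is to equal one on the supports of $\chi_0$ and $u_1$, and zero on that of $u_2$. On the torus, set

$$q_1=q_0+\Big(1-\delta-\int q_0u_0\,dy\Big)u_1(y)+\Big(\delta-\int q_0(1-u_0)\,dy\Big)u_2(y).$$

Both coefficients are nonnegative. Hence $q_1$ satisfies the hypotheses of Theorem 1. It equals $q$ on $\mathcal K\times\mathcal K$, and $\int q_1u_0\,dy=1-\delta$.

Apply Proposition 4(b) to $q_1$, with $\mathcal K'$ the support of $u_0$. This gives a diffusion on $\mathbb R^m$ with transition function $p=cq_1$ on $\mathcal K'\times\mathcal K'$. Regarding $u_0$ now as a compactly supported function on $\mathbb R^m$, put

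$$A=\frac{1-c}{c\delta},\qquad v(t,x)=\mathbb E[1+Au_0(X_1)\mid X_t=x].$$

The function $v$ is at least one and has bounded derivatives of every order. The drift $\mu+\sigma\sigma^T\nabla\ln v$ therefore satisfies Assumption 1. By Girsanov's theorem, applied to the martingale $v(t,X_t)/v(0,x)$, the diffusion with this drift has transition function $p(x,y)v(1,y)/v(0,x)$. For $x,y\in\mathcal K$, this equals

$$\frac{c(1+A)}{1+Ac(1-\delta)}\,q(x,y)=q(x,y).$$

8.7. *Proofs of Corollaries* 1 *and* 2. On the torus, the law of the chain belongs to the null hypothesis by Theorem 1. On $\mathbb R^m$, choose $\mathcal K$ so that all $n+1$ observations lie in $\mathcal K$ with probability at least $1-\varepsilon$. The diffusion of Theorem 2, with the same initial law, gives a sample law that agrees with that of the chain on $\mathcal K^{n+1}$. The power is thus at most $\alpha+\varepsilon$ for every $\varepsilon>0$. This proves Corollary 1.

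For Corollary 2, let $M_j$ in the proof of Lemma 2 also cover the $\theta$-derivatives of $q_\theta$ of order at most $j$, uniformly near $\Theta$. Then $\theta\mapsto q_\theta$ is smooth in the $\omega$-norm. In Section 8.5, choose $\kappa$ and $M$ uniformly in $\theta$. The same $R$, $E$ and $T$ then serve for all $\theta$. The map $\mathcal N_T$ is smooth by (24), and its derivative has norm at most $\frac12$. By the implicit function theorem, the fixed point $F$ is smooth in $\theta$. The parameter enters (12) only through the deterministic shear $V[B_F]$, and hence only through the drift.

**9. Conclusions.** With two or more state variables, every smooth positive Markov density on the torus is the exact transition function of a smooth diffusion, and the same holds on compact subsets of Euclidean space. One additive source of noise is enough. At a fixed sampling interval, the empirical content of a multivariate diffusion model therefore comes from its further assumptions, such as time homogeneity, ellipticity, quantitative bounds or a parametric form. Continuity of the sample paths adds no restriction on such densities.

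The construction is an existence proof. Its coefficients are far from unique, and I have not tried to make their norms moderate. It does not characterize the transition functions of time-homogeneous diffusions, and it does not treat compact state spaces other than the torus.
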